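\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\itr}{int}
\DeclareMathOperator{\lk}{lk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\title{A short proof of Musin's quantitative Sperner lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A labeled triangulation of a ball with no fully labeled boundary simplex determines a homotopy class of maps between spheres. Musin's quantitative Sperner lemma bounds the number of fully labeled simplices from below in terms of this class. We give a short proof of the whole theorem, under a slightly weaker hypothesis. The main step is a radial projection in the target simplex, which concentrates the boundary class near a few vertices of the ball.

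The same method shows that every nonzero class in $\pi_m(S^n)$ with $m>n$ forces at least nine fully labeled simplices. It also shows that the spherical minimum for $\pi_4(S^2)$, conjectured to be nine, is at least ten.
\end{abstract}

\section{Introduction}\label{sec:intro}

Color the vertices of a triangulated $(m+1)$-ball with $n+2$ colors so that no boundary simplex receives all of them. The boundary then defines a class in $\pi_m(S^n)$. If this class is nonzero, some simplex inside receives every color \cite{Mus16}; Sperner's lemma \cite{Sperner} is the case of degree one. Musin \cite{Mus} proved a lower bound for the number of such simplices. Our purpose is to give a simpler proof of his theorem.

\subsection{Labelings and the spherical minimum}

Let $\Delta^{n+1}$ have vertices $e_0,\ldots,e_{n+1}$ and barycentric coordinates $t_0,\ldots,t_{n+1}$, and let $s_c$ be the facet opposite $e_c$. A labeling $L$ of the vertices of a finite simplicial complex $K$ by the colors $0,\ldots,n+1$ defines a simplicial map $f=(f_0,\ldots,f_{n+1}):K\to\Delta^{n+1}$. For a face $s$ of $\Delta^{n+1}$, an \emph{$s$-face} is a simplex of $K$ mapped bijectively onto $s$. The $\Delta^{n+1}$-faces are called \emph{fully labeled}, and $C(K,L)$ is their number.

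A triangulation of a convex polytope, or of its boundary, is \emph{geometric} if its simplices are straight. A triangulation of a smooth manifold is \emph{smooth} if each closed simplex is smoothly embedded. Radial projection turns a geometric triangulation of a polytope boundary into a smooth triangulation of the standard sphere. It does the same for any subdivision of the link of an interior vertex in a geometrically triangulated polytope.

A \emph{representative} of $a\in\pi_m(S^n)$ is a labeled smooth triangulation of the standard oriented $S^m$ whose map takes values in $\partial\Delta^{n+1}\cong S^n$ and has class $a$. As in \cite{Mus}, let $\mu(m,n,a)$ be the least number of $s_c$-faces, over all representatives of $a$ and all colors $c$. Clearly $\mu(m,n,0)=0$.

\subsection{Results}

\begin{thm}[Quantitative Sperner lemma]\label{th:sperner}
Let $m\ge n\ge1$. Let $T$ be a geometric triangulation of a convex $(m+1)$-polytope $P$, with a labeling $L$ by $0,\ldots,n+1$ in which no boundary simplex is fully labeled. Put $C=C(T,L)$, and let $a\in\pi_m(S^n)$ be the class of $f:\partial P\to\partial\Delta^{n+1}$. Then
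\begin{equation}\label{eq:suspended}
 C\ge\mu(m+1,n+1,\Sigma a).
\end{equation}
If $m=n$, or $m=n+1$, or $C\le m+n+2$, then also
\begin{equation}\label{eq:comparison}
 C\ge\mu(m,n,a).
\end{equation}
\end{thm}

This is \cite[Theorem~1.3]{Mus}, except that the third condition there is $C\le2(n+2)$. That condition matters only for $m\ge n+2$, and then it implies ours.

We keep Musin's plan of passing to the links of vertices shared by many fully labeled simplices, and we replace its three hardest steps.
\begin{enumerate}
\item In \cite[Proposition~5.2]{Mus} the boundary class is localized by coning the fibre and thickening the cones to disjoint star-shaped balls. Here the balls are the vertex stars shrunk by a factor of three, and the map on their complement is given by one formula (Proposition~\ref{prop:local}). The case $m=n$ needs no separate treatment.
\item The counting bound of \cite[Lemma~2.8]{Mus} uses two-connectivity of the fibre graph, ear decompositions, and an outerplanarity analysis of the equality case. We use a greedy argument based on the connectedness of links (Lemma~\ref{lem:size}).
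\item The Hopf case in \cite[Proposition~5.4]{Mus} uses color cycles and Poincar\'e--Lefschetz duality on level manifolds. We need to exclude only one configuration, and we do so by composing with maps of degree two and zero (Lemma~\ref{lem:eight}).
\end{enumerate}
The theory of PL fibres and their product neighbourhoods is then no longer needed.

The link map, the connected sum, the pyramid, the outer collar, and the twisted tube used below come from \cite{Mus}; for the tube see also Fomin \cite[Section~4]{Fom}. We include their proofs. Nine-face representatives were first found by Madahar and Sarkaria \cite{MS} for the Hopf map, and by Bludov, Fomin, and Musin \cite{BFM} for every nonzero Hopf invariant. The idea of moving each fibre component towards a target vertex chosen for that component also appears in \cite{BFM,Fom}.

Our arguments have a further consequence, which plays no part in the proof of Theorem~\ref{th:sperner}.

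\begin{thm}[The lower bound nine]\label{th:nine}
Let $m>n\ge2$ and $0\ne a\in\pi_m(S^n)$. Then $\mu(m,n,a)\ge9$, and every labeled ball as in Theorem~\ref{th:sperner} with boundary class $a$ has $C\ge9$. If $n=2$ and $m\ge4$, then $\mu(m,2,a)\ge10$.
\end{thm}

The bound $\mu\ge9$ was proved in \cite{BFM} for $(m,n)=(3,2)$, and both bounds nine were proved in \cite{Mus} for $m\le n+2$. The last assertion disproves \cite[Conjecture~1.5]{Mus}, which predicts $\mu(4,2,a)=9$.

\subsection{Classical facts}

The proof of Theorem~\ref{th:sperner} uses the following standard facts from topology.

\emph{Additivity.} If $B_1,\ldots,B_r$ are disjoint PL $(m+1)$-balls in the interior of a PL $(m+1)$-ball $D$, and $g$ maps $D\setminus\bigcup_j\itr B_j$ to $S^n$, then
\begin{equation}\label{eq:additivity}
 [g|_{\partial D}]=\sum_j[g|_{\partial B_j}]\quad\text{in }\pi_m(S^n).
\end{equation}

\emph{Regular neighbourhoods.} For a set $E$ of vertices of a complex, let $\lambda_E$ be the sum of their barycentric coordinates, and put
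\[
 B_E=\{\lambda_E\ge2/3\}.
\]
Disjoint sets $E$ give disjoint sets $B_E$. If $E$ spans a simplex in the interior of a PL manifold, then $B_E$ is a regular neighbourhood of that simplex, hence a PL ball \cite[Chapter~3]{RS}.

\emph{The Hopf invariant.} The linking number of two generic fibres defines an isomorphism $H:\pi_3(S^2)\to\Z$, and
\begin{equation}\label{eq:square}
 H(\varphi\circ h)=(\deg\varphi)^2H(h)\qquad\text{for }\varphi:S^2\to S^2.
\end{equation}
For $n\ge3$, a class with $H=\pm1$ suspends to the only nonzero element of $\pi_{n+1}(S^n)$. See \cite[\S8]{Milnor} and \cite[Sections~4.B and~4.J]{Hat}.

\emph{Extension of triangulations.} A smooth triangulation of the boundary of a compact smooth manifold is a subcomplex of a smooth triangulation of the manifold \cite[Theorem~10.6]{Mun}.

\medskip
Section~\ref{sec:blocks} contains the combinatorial lemmas, and Section~\ref{sec:spheres} the upper bounds for $\mu$. We prove Theorem~\ref{th:sperner} in Section~\ref{sec:balls} and Theorem~\ref{th:nine} in Section~\ref{sec:nine}.

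\section{Blocks and their graphs}\label{sec:blocks}

Let $K$ be a labeled complex with map $f$, and let $s$ be a face of $\Delta^{n+1}$.

\subsection{Blocks and constant vertices}

Let $\tau$ be an $s$-face, and let $w$ be a vertex of its link whose color occurs in $s$. Substituting $w$ for the vertex of $\tau$ of the same color gives an $s$-face $\tau_w$, which we call a \emph{neighbour} of $\tau$. The components of the resulting graph are the \emph{blocks}. By repeated substitution, all $s$-faces of one simplex are members of one block. For a block $\beta$, let $V_i(\beta)$ be the set of vertices of color $i$ in its members. If $V_i(\beta)=\{v\}$, then $v$ is a \emph{constant vertex} of $\beta$. If $V_i(\beta)$ has two elements, some substitution exchanges them, so they span an edge.

Call $s$ \emph{maximal} if no simplex containing an $s$-face has a color outside $s$. This holds when $s=\Delta^{n+1}$, and also when $s$ is a facet and $f$ takes values in $\partial\Delta^{n+1}$. Let $U_\beta$ be the union of the relative interiors of the simplices containing a member of $\beta$. These sets are open and pairwise disjoint. For maximal $s$, substitution shows that each vertex of such a simplex lies in a member of $\beta$. Hence
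\begin{equation}\label{eq:blocks}
 f^{-1}(\itr s)=\bigsqcup_\beta U_\beta,\qquad
 f_i=\lambda_{V_i(\beta)}\quad\text{on }U_\beta.
\end{equation}

\begin{lemma}[Size of a block]\label{lem:size}
Let $s$ be maximal with $q\ge2$ vertices, and let $k\ge1$. Suppose that a block $\beta$ has no constant vertex and that the link of each member is a $(k-1)$-sphere. Then
\[
 |\beta|\ge\sum_i|V_i(\beta)|\qquad\text{and}\qquad|\beta|\ge2q+k-1.
\]
\end{lemma}

\begin{proof}
If $k=1$, the block is a cycle, and we count as in \cite{BFM}. One vertex enters at each step around the cycle, and every vertex must enter at some step. Thus $|\beta|\ge\sum_i|V_i(\beta)|\ge2q$.

Let $k\ge2$, so that the links are connected and have at least $k+1$ vertices. A color \emph{varies} on $A\subset\beta$ if the members of $A$ use at least two vertices of that color. Let $\nu(A)$ be the number of vertices of varying colors that they use. Starting from two neighbours, we enlarge $A$ to $\beta$, keeping it connected and keeping $|A|\ge\nu(A)$.

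If $A\ne\beta$, some $\tau\in A$ has neighbours both inside and outside $A$. Its link is connected, so it has an edge $uw$ with $\tau_u\in A$ and $\tau_w\notin A$.
\begin{enumerate}
\item[(a)] If the color of $w$ varies on $A$, add $\tau_w$. Then $\nu$ grows by at most one.
\item[(b)] Otherwise $u$ and $w$ have different colors, and $w$ lies in no member of $A$. Add the two members $\tau_w$ and $(\tau_w)_u$. One more color now varies, and $\nu$ grows by two.
\end{enumerate}
On reaching $A=\beta$ we obtain the first inequality.

Just before the last step of type (b), exactly $q-1$ colors vary, so $|A|\ge2(q-1)$. All members of $A$ share their vertex of the color of $w$, so $\tau$ is the only neighbour of $\tau_w$ in $A$. Thus $\tau_w$ and at least $k$ of its neighbours lie outside $A$, and $|\beta|\ge2(q-1)+k+1$.
\end{proof}

\subsection{Maps on vertex links}

In this subsection $\dim s\ge2$, $c$ is a color of $s$, and $s'$ is the facet of $s$ opposite $e_c$. The two lemmas are versions of \cite[Lemmas~2.4 and~2.5]{Mus}.

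\begin{lemma}[Discarding blocks]\label{lem:discard}
Suppose that $K$ uses only colors of $s$. Let $\mathcal A$ be a union of blocks of $s'$-faces such that no simplex containing a member of $\mathcal A$ has a vertex of color $c$. Then $K$ has a labeled subdivision whose $s'$-faces are exactly the members of $\mathcal A$, and in which the simplices containing them are unchanged. In particular, its map takes values in $\partial s$.
\end{lemma}

\begin{proof}
Take an $s'$-face $\tau\notin\mathcal A$ and subdivide it stellarly by a new vertex of color $c$. This removes $\tau$ and creates no $s'$-face, since all new simplices contain the new vertex. No simplex contains both $\tau$ and a member of $\mathcal A$, so the simplices containing members of $\mathcal A$ are unchanged. Repeat until only $\mathcal A$ is left.
\end{proof}

\begin{lemma}[The link map]\label{lem:link}
Let $s$ be maximal. Let $v$, of color $c$, be a constant vertex of each block in some family. Let $C_v$ be the total size of these blocks, and $U_v$ the union of their sets $U_\beta$. Then $\lk(v)$ has a labeled subdivision with exactly $C_v$ $s'$-faces whose map $h_v:\lk(v)\to\partial s$ has the following property. For $y\in\lk(v)$, $0<r<1$, and $x=(1-r)v+ry$,
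\[
 x\in U_v\iff h_v(y)\in\itr s',
\]
and in that case $f(x)=(1-r)e_c+rh_v(y)$.
\end{lemma}

\begin{proof}
Deleting $v$ from the members of these blocks gives a family $\mathcal A$ of $s'$-faces of the link. A simplex $\rho$ of the link contains a member of $\mathcal A$ exactly when the interior of $v*\rho$ lies in $U_v$. In that case all $s'$-faces of $\rho$ belong to $\mathcal A$, and $\rho$ has only colors of $s'$, because $v$ is constant. Recolor by $c$ any vertices whose color is outside $s$, and apply Lemma~\ref{lem:discard}.
\end{proof}

\section{Spherical representatives}\label{sec:spheres}

\subsection{Sums and suspensions}

Let $\sigma\subset\R^d$ be a regular $d$-simplex centered at the origin, with $\partial\sigma$ disjoint from the unit sphere. The map $(x,r)\mapsto(1-r)x+rx/|x|$ identifies $\partial\sigma\times[0,1]$ with the \emph{shell} between $\partial\sigma$ and the unit sphere, and it embeds each prism smoothly. The staircase triangulation of $\partial\sigma\times[0,1]$ therefore triangulates the shell smoothly. We always give the vertices on the unit sphere the color $0$.

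\begin{lemma}[Addition]\label{lem:addition}
For $m\ge n\ge1$ and $a,b\in\pi_m(S^n)$,
\[
 \mu(m,n,a+b)\le\mu(m,n,a)+\mu(m,n,b).
\]
\end{lemma}

\begin{proof}
We may assume $a,b\ne0$. Take minimizing representatives. Even permutations of the colors preserve the classes, so we may suppose that both count $s_0$-faces. Each map is onto, so each sphere has an $m$-simplex $\sigma$ with a vertex of color $0$. View $\sigma$ as a large regular simplex, remove the open unit ball, and triangulate the remaining shell. The shell uses only colors of $\sigma$, and these omit a color of $s_0$. So the $s_0$-faces are unchanged.

Extend the new map by $e_0$ over the removed ball. It differs from the old map only inside $\sigma$, where both take values in the convex face $f(\sigma)$, so it has the same class. Now glue the two punctured spheres along their unit spheres, by a symmetry of $\sigma$ that matches the orientations. This smooth connected sum is a representative of $a+b$, and the counts add.
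\end{proof}

\begin{prop}[Musin's pyramid]\label{prop:pyramid}
Under the hypotheses of Theorem~\ref{th:sperner}, the class $\Sigma a$ is represented by a geometric triangulation of a polytope boundary with exactly $C$ faces over the facet $\Delta^{n+1}$ of $\Delta^{n+2}$.
\end{prop}

\begin{proof}
Take a pyramid over $P$ and give its apex $w$ the color $n+2$. Its boundary is triangulated by $T\cup(w*\partial T)$, and the $\Delta^{n+1}$-faces are those of $T$. The map sends the hemispheres $P$ and $w*\partial P$ into the hemispheres $\Delta^{n+1}$ and $e_{n+2}*\partial\Delta^{n+1}$ of $\partial\Delta^{n+2}$, and it has class $a$ on the equator. Since the target hemispheres are contractible, it represents $\Sigma a$ for a suitable orientation of the source.
\end{proof}

\subsection{Representatives with nine faces}

\begin{prop}\label{prop:upper}
For every $n\ge2$ and $a\in\pi_{n+1}(S^n)$, one has $\mu(n+1,n,a)\le9$.
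\end{prop}

\begin{proof}
\emph{The case $n=2$.} Triangulate the unit disc $D^2$ by a small triangle $\sigma$, colored $1,2,3$, and its shell. Divide $S^1$ into three edges, take the staircase triangulation of $S^1\times D^2$, and color it through the projection to $D^2$. The $s_0$-faces lie in the three prisms of $S^1\times\sigma$. They are the three bases and two more triangles in each prism, nine in all. Embed $S^1\times D^2$ smoothly in $S^3$ as an unknotted tube with $d$ full twists. Extend the triangulation to the complement, and color the added vertices $0$. The fibres over $\itr s_0$ are circles $S^1\times\{x\}$, any two of which have linking number $d$. Take $d=H(a)$.

\emph{The case $n\ge3$.} We first find a geometric representative with $H=\pm1$. Let $Q$ be the cyclic polytope with vertices $x_j=(j,j^2,j^3,j^4)$, $1\le j\le9$, colored $1,2,3,1,2,3,1,2,3$. Read indices cyclically and put $\tau_j=[x_j,x_{j+1},x_{j+2}]$. By Gale's evenness condition \cite[Theorem~0.7]{Zie}, any four consecutive vertices span a facet. So the two neighbours of $\tau_j$ in $\partial Q$ are $\tau_{j\pm1}$, and these nine $s_0$-faces form a block. Discarding the other blocks by Lemma~\ref{lem:discard} gives a map $h:\partial Q\to\partial\Delta^3$ with nine $s_0$-faces.

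For $t\in s_0$, let $\gamma_t$ be the closed polygon through the points of $\tau_1,\ldots,\tau_9$ lying over $t$. It depends continuously on $t$, lies in $h^{-1}(t)$, and is the whole fibre when $t\in\itr s_0$. Thus $\pm H(h)$ is the linking number of $\gamma_{e_1}$ and $\gamma_{e_2}$. These bound the flat triangles $[x_1,x_4,x_7]$ and $[x_2,x_5,x_8]$ in the four-ball $Q$. The six points $x_1,x_2,x_4,x_5,x_7,x_8$ have a unique affine dependence up to scale, and its coefficients $\prod_{l\ne j}(j-l)^{-1}$, taken over these six indices, alternate in sign. Hence the two triangles meet in exactly one point, interior to both, and do so transversally. Therefore $H(h)=\pm1$.

Now take any geometric representative with nine $s_c$-faces and cone it from an interior point of color $c$. This gives a ball with $C=9$ and the same boundary class. Proposition~\ref{prop:pyramid} turns it into a geometric representative of the suspension, again with count nine. Starting from $h$, we reach the nonzero class of $\pi_{n+1}(S^n)$ for every $n\ge3$.
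\end{proof}

\section{The quantitative Sperner lemma}\label{sec:balls}

Let $T$, $P$, $f$, $a$, and $C$ be as in Theorem~\ref{th:sperner}. In this section blocks consist of fully labeled simplices. We may assume that all their vertices are interior. To arrange this, put the origin inside $P$, give $2P\setminus\itr P\cong\partial T\times[1,2]$ the staircase triangulation, and color $2v$ like $v$. Each new simplex has the colors of a boundary simplex of $T$, so $C$ and $a$ do not change.

Let $b_c$ be the barycentre of $s_c$, and put
\[
 p_c=\tfrac34e_c+\tfrac14b_c\in\itr\Delta^{n+1}.
\]
For a point $z$ of a simplex $s$, let $\delta_z:s/\partial s\to s/\partial s$ send $t$ to $z+3(t-z)$ if this lies in $\itr s$, and to the base point otherwise. Lowering the ratio from $3$ to $1$ gives a based homotopy from $\delta_z$ to the identity.

\subsection{Localization at constant vertices}

\begin{prop}\label{prop:local}
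If every block has a constant vertex, then $C\ge\mu(m,n,a)$.
\end{prop}

\begin{proof}
Choose a constant vertex $v_\beta$ in each block, and let $c(\beta)$ be its color. For each chosen vertex $v$, apply Lemma~\ref{lem:link} to the blocks with $v_\beta=v$. This gives a map $h_v:\lk(v)\to\partial\Delta^{n+1}$ with $\mu(m,n,[h_v])\le C_v$, and $\sum_vC_v=C$. By Lemma~\ref{lem:addition}, it suffices to prove that $a=\sum_v[h_v]$.

Let $\rho_c:\Delta^{n+1}\setminus\{p_c\}\to\partial\Delta^{n+1}$ be the radial projection from $p_c$. On $P\setminus\bigcup_v\itr B_v$ define
\[
 g=\rho_{c(\beta)}\circ f\quad\text{on }U_\beta,\qquad g=f\quad\text{outside }\bigcup_\beta U_\beta.
\]
This makes sense: by \eqref{eq:blocks}, a point of $U_\beta$ over $p_{c(\beta)}$ has $\lambda_{v_\beta}=3/4$, so it has been removed. Each $\rho_c$ fixes $\partial\Delta^{n+1}$, so the first formula is valid on the closed set obtained by deleting the other sets $U_{\beta'}$. Thus $g$ is a continuous map to $\partial\Delta^{n+1}$, equal to $f$ on $\partial P$. By \eqref{eq:additivity},
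\[
 a=\sum_v[g|_{\partial B_v}].
\]

Fix a chosen vertex $v$, of color $c$. Identify $\lk(v)$ with $\partial B_v$ by $y\mapsto x=\frac23v+\frac13y$, and note that $f_c(x)\ge2/3$. We compare $g(x)$ with $h_v(y)$ over $\itr s_c$.

Suppose first that $x\notin U_v$, so that $h_v(y)\notin\itr s_c$. Then either $g(x)=f(x)$, or $x\in U_\beta$ with $v_\beta\ne v$. In the second case $f_{c(\beta)}(x)=\lambda_{v_\beta}(x)\le1/3$, so $c(\beta)\ne c$. The $c$-coordinate of $p_{c(\beta)}$ is then less than $1/4$, and projecting from this point does not decrease the $c$-coordinate of $f(x)$. In both cases $g(x)\notin s_c$.

Suppose next that $x\in U_v$. Then $f(x)=\frac23e_c+\frac13h_v(y)$, and the ray from $p_c$ through $f(x)$ meets the hyperplane of $s_c$ at
\[
 p_c+9\bigl(f(x)-p_c\bigr)=b_c+3\bigl(h_v(y)-b_c\bigr).
\]
If this point lies in $s_c$, it is $g(x)$. Otherwise $g(x)\notin s_c$.

Let $\kappa:\partial\Delta^{n+1}\to s_c/\partial s_c$ collapse the complement of $\itr s_c$. We have shown that $\kappa g=\delta_{b_c}\kappa h_v$ on $\partial B_v$. Since $\kappa$ is a homotopy equivalence, $[g|_{\partial B_v}]=[h_v]$.
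\end{proof}

\subsection{The remaining Hopf configuration}

The next argument rests on the classical fact that the Hopf invariant is detected by pinching $S^2$ to $S^2\vee S^2$; compare \cite{Hilton}.

\begin{lemma}[Two edges]\label{lem:eight}
Let $(m,n)=(3,2)$. If there is only one block $\beta$, and $|V_0(\beta)|=|V_1(\beta)|=2$, then $a=0$.
\end{lemma}

\begin{proof}
For $i=0,1$ the set $V_i(\beta)$ spans an edge, so the sets $B_i=B_{V_i(\beta)}$ are disjoint balls. By \eqref{eq:blocks}, $f^{-1}(p_i)\subset\itr B_i$. Thus $f$ maps $\partial B_i$ into $\{t_i\ge2/3\}\setminus\{p_i\}\simeq S^2$, with some Hopf invariant $H_i$. It maps the complement of the two open balls into $Y=\Delta^3\setminus\{p_0,p_1\}$.

The space $Y$ is homotopy equivalent to a wedge of two spheres, one around each $p_i$. Choose maps $\varphi_\pm:Y\to S^2$ of degree $1$ around $p_0$ and $\pm1$ around $p_1$. Their degrees on $\partial\Delta^3$ are $2$ and $0$. Applying \eqref{eq:additivity} and \eqref{eq:square} to $\varphi_+f$ and $\varphi_-f$ gives
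\[
 4H(a)=H_0+H_1,\qquad 0=H_0+H_1.
\]
Hence $a=0$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{th:sperner}]
Inequality \eqref{eq:suspended} follows from Proposition~\ref{prop:pyramid}. For \eqref{eq:comparison} we may assume that $a\ne0$ and, by Proposition~\ref{prop:local}, that some block $\beta$ has no constant vertex. Then $m>n$, since for $m=n$ each block is a single simplex. Hence also $n\ge2$, since $a\ne0$. The links of fully labeled simplices are $(m-n-1)$-spheres, so Lemma~\ref{lem:size}, with $q=n+2$ and $k=m-n$, gives
\[
 C\ge|\beta|\ge m+n+3.
\]
Of the three conditions only $m=n+1$ is left. If $C\ge9$, Proposition~\ref{prop:upper} finishes the proof. Otherwise $n=2$ and $C=|\beta|=8$. The first inequality of Lemma~\ref{lem:size} then forces $|V_i(\beta)|=2$ for all four colors, and Lemma~\ref{lem:eight} contradicts $a\ne0$.
\end{proof}

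\section{The lower bound nine}\label{sec:nine}

We now apply the same arguments to spheres. Let $m>n\ge2$, and let $S$ be a labeled PL $m$-sphere with map $f:S\to\partial\Delta^{n+1}$. Smooth triangulations of the standard sphere are PL spheres \cite{Wh40}. After renaming colors, the counted facet is $s=s_{n+1}$. In this section blocks consist of $s$-faces.

\begin{lemma}[Localization on a sphere]\label{lem:sphere}
If every block has a constant vertex, choose one in each block and form the link maps $h_v:\lk(v)\to\partial s$. Then
\begin{equation}\label{eq:desuspension}
 [f]=\sum_v\pm\Sigma[h_v].
\end{equation}
If there is only one block $\beta$, then $[f]=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $n=2$, and one of $V_0(\beta),V_1(\beta),V_2(\beta)$ spans a simplex;
\item[(ii)] $(m,n)=(4,3)$, and each of $V_0(\beta),V_1(\beta),V_2(\beta)$ spans a simplex.
\end{enumerate}
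\end{lemma}

\begin{proof}
Let $\kappa:\partial\Delta^{n+1}\to s/\partial s$ be the collapse. On each $U_\beta$ replace $\kappa f$ by $\delta_{e_c}\kappa f$, where $c$ is the color of the chosen vertex. This does not change the homotopy class. By \eqref{eq:blocks}, the new map is constant outside the disjoint balls $B_v$. By Lemma~\ref{lem:link}, on $B_v$ it is
\[
 \bigl(1-\tfrac r3\bigr)v+\tfrac r3\,y\longmapsto(1-r)e_c+rh_v(y)\pmod{\partial s},\qquad0\le r\le1.
\]
This is the suspension of $h_v$, and \eqref{eq:desuspension} follows.

Now suppose that there is one block and that $V_i(\beta)$ spans a simplex. Put $B_i=B_{V_i(\beta)}$, let $D_i$ be the $n$-ball $\{t_i\ge2/3\}$ in $\partial\Delta^{n+1}$, and choose $z_i\in\itr s$ with $t_i=3/4$. Then $f(B_i)\subset D_i$ and $f^{-1}(z_i)\subset\itr B_i$. If $f:\partial B_i\to D_i\setminus\{z_i\}$ is null-homotopic, we can redefine $f$ on $B_i$, within $D_i$, so that it misses $z_i$. Since $D_i$ is contractible, this shows $[f]=0$.

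In case (i) the restriction is null-homotopic because $\pi_{m-1}(S^1)=0$. In case (ii), let $H_0,H_1,H_2$ be the Hopf invariants of the three restrictions. The space $\partial\Delta^4\setminus\{z_0,z_1,z_2\}\simeq S^2\vee S^2$ has maps to $S^2$ with degrees $(1,1,-2)$ and $(1,-1,0)$ around the punctures. As in Lemma~\ref{lem:eight}, additivity in the ball $S\setminus\itr B_2$ gives $\pm4H_2=H_0+H_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nine}]
Put $k=m-n$. Each member of a block has at least $k+1$ neighbours, so every block has at least $k+2$ members. By Lemma~\ref{lem:size}, a block without a constant vertex has at least $2n+k+1$.

\emph{The bound nine.} We show by induction on $n$ that a labeled PL sphere of dimension $m>n$ with at most eight $s$-faces has $[f]=0$. For $n=1$ the group is trivial. Let $n\ge2$. If every block has a constant vertex, apply \eqref{eq:desuspension} and the induction hypothesis. Otherwise some block $\beta$ without a constant vertex has at least six members, and there is no room for a second block. The inequality $2n+k+1\le8$ leaves only $n=2$ and $(m,n)=(4,3)$. Moreover, $\sum_i|V_i(\beta)|\le8$. So in the first case some $V_i(\beta)$ spans an edge, and in the second all four do. Lemma~\ref{lem:sphere} gives $[f]=0$. Thus $\mu(m,n,a)\ge9$.

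A ball with $C\le8$ satisfies $m=n+1$ or $C\le m+n+2$. Theorem~\ref{th:sperner} would then give $C\ge\mu(m,n,a)\ge9$, a contradiction.

\emph{The bound ten.} Let $n=2$ and $k\ge2$, and suppose that $[f]\ne0$ with at most nine $s$-faces. By \eqref{eq:desuspension} and $\pi_{m-1}(S^1)=0$, some block $\beta$ has no constant vertex. It has at least seven members and any other block has at least four, so it is the only block. By Lemmas~\ref{lem:size} and~\ref{lem:sphere}, each $V_i(\beta)$ has exactly three vertices, and they do not span a triangle. Hence the ends of any edge $uw$ in the link of a member have different colors.

Run the enlargement from Lemma~\ref{lem:size} again, this time adding both $\tau_w$ and $(\tau_w)_u$ whenever $w$ lies in no member of $A$. The initial pair uses four of the nine vertices, and each further vertex brings two new members. Thus $|\beta|\ge2+2\cdot5=12$, a contradiction.
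\end{proof}

Together with the upper bound in \cite[Theorem~1.2]{Mus}, this gives $10\le\mu(4,2,a)\le63$ for the nonzero class. We do not know the exact value, nor whether \eqref{eq:comparison} holds without any restriction on $m$ or $C$.

\end{document}
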